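\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Last passage percolation in thin rectangles]{Tracy--Widom law for last passage percolation in thin rectangles under the optimal tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
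We study last passage percolation with i.i.d.\ weights in a rectangle with $n$ columns and $k\asymp n^a$ rows, $0<a<3/7$. Bodineau and Martin showed that the passage time has Tracy--Widom fluctuations if the weights have more than $6/(3-7a)$ moments, a number which diverges as $a\to3/7$. We find the exact condition. For nonnegative weights of finite positive variance, the Tracy--Widom limit holds for all $k\asymp n^a$ if and only if $\Pb(X>t)=o(t^{-p})$, where $p=(6+4a)/(3-a)$. In particular, three moments suffice for every $a<3/7$. Applications to directed polymers and to the directed landscape are included.
\end{abstract}

\maketitle

\section{Introduction and main result}

A central conjecture on planar random growth says that the fluctuations of last passage times do not depend on the law of the weights, as long as its tails are light enough. For general weights the Tracy--Widom limit has been established in thin rectangles. In this paper we determine how light the tails have to be there.

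Let $X_{ij}$, $(i,j)\in\Z^2$, be independent copies of a random variable $X$ with mean zero and unit variance. The last passage time is
\[
G(n,k):=\max_\pi\sum_{(i,j)\in\pi}X_{ij},
\]
where $\pi$ runs over the up-right lattice paths from $(0,1)$ to $(n,k)$. We ask when
\begin{equation}\label{TW}
\lim_{n\to\infty}\Pb\Big(\frac{G(n,k)-2\sqrt{nk}}{\tau}\le y\Big)=F_2(y)\quad\text{for all }y,\qquad \tau:=n^{1/2}k^{-1/6},
\end{equation}
where $1\ll k\ll n$ and $F_2$ is the GUE Tracy--Widom distribution function.

Geometric and exponential weights were treated by Johansson \cite{Joh} through exact formulas. For general weights and fixed $k$, Glynn and Whitt \cite{GW} obtained a Brownian limit, which has the law of the largest GUE eigenvalue \cite{Bar,GTW}. For $k=\lfloor n^a\rfloor$, Baik and Suidan \cite{BS} proved \eqref{TW} for $a<3/14$ with four moments, and Suidan \cite{Sui} for $a<1/7$ with three. The best general result known to us is that of Bodineau and Martin \cite{BM}: the limit \eqref{TW} holds if $a<3/7$ and
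\begin{equation}\label{BM}
\E|X|^q<\infty\quad\text{for some }q>\frac6{3-7a}.
\end{equation}
These works leave open how many moments are really needed.

A heuristic count suggests the answer. The optimal path should stay within about $\tau^2$ columns of the diagonal, so it can reach about $k\tau^2$ sites, and none of them should carry a weight of order $\tau$. If $k\asymp n^a$, then
\begin{equation}\label{p}
k\tau^2\asymp\tau^p,\qquad p:=\frac{6+4a}{3-a}.
\end{equation}
For $a=1$ this is the threshold of five moments conjectured for the square; see \cite{BBP,HM}. Thresholds of this kind are known for the largest eigenvalue of Wigner matrices \cite{LY}, and for polymers on the scale where the limit is the KPZ equation \cite{DZ}.

We prove that \eqref{p} is the exact threshold for all $a<3/7$. For example, at $a=2/5$ condition \eqref{BM} asks for more than $30$ moments, while $p=38/13$. The plan of the proof comes from the work of G\"otze, Naumov and Tikhomirov \cite{GNT} on the local semicircle law with four moments. Following Aggarwal \cite{Agg}, they fix the configuration of small and large entries. They obtain an a priori bound by the multiplicative descent of \cite{CMS}, exchange the small entries for more convenient ones with matching moments, and use only crude estimates for the large ones. Section~\ref{sketch} explains how this plan can be carried out without a resolvent.

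\subsection{Notations}
Throughout, $n\ge2$, $1\le k\le n$, $\ell:=\log n$ and $\sigma:=\sqrt{n/k}$, so that $\tau=\sigma k^{1/3}$. Positive constants $C,c$ may depend on the law of $X$. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$. A \emph{dyadic} number is a power of two. We often use that for $m\ge0$, $j>0$,
\begin{equation}\label{parabola}
0\le \frac m\sigma+\sigma j-2\sqrt{mj}\le\frac{(m-\sigma^2j)^2}{\sigma^3j}.
\end{equation}

\subsection{Main results}
\begin{definition}[Conditions {\bf(C0)}]
The weights $X_{ij}$ are independent copies of $X$, the law of $X$ does not depend on $n$, $\E X=0$ and $\E X^2=1$.
\end{definition}

\begin{theorem}\label{main}
Assume {\bf(C0)}. Let $0<a<3/7$ and $p=(6+4a)/(3-a)$.
\begin{itemize}
\item If $\Pb(|X|>t)=o(t^{-p})$ as $t\to\infty$, then \eqref{TW} holds for every sequence $k\asymp n^a$.
\item If \eqref{TW} holds for every sequence $k\asymp n^a$, then $\Pb(X>t)=o(t^{-p})$.
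\end{itemize}
\end{theorem}

\begin{remark}
1. If $X$ is bounded below or symmetric, the two statements give a necessary and sufficient condition. All paths have $n+k$ sites, so other means and variances reduce to {\bf(C0)}.

\noindent 2. The range $a\ge3/7$, which includes the square, is not treated. Our comparison loses at least a constant in each row, and $k=o(\tau)$ only for $k=o(n^{3/7})$.
\end{remark}

The first statement follows from a criterion for arbitrary $k$. Put
\[
\Lambda(t):=\E\big[X^2\min(|X|,t)\big],\qquad
\delta(n,k):=\frac k\tau\Big(\ell^2\Lambda(\tau k^{-1/12})+\Lambda(\tau)\Big).
\]
The function $\Lambda$ is nondecreasing, and $\Lambda(Kt)\le K\Lambda(t)$ for $K\ge1$.

\begin{theorem}\label{general}
Assume {\bf(C0)}. If $k\to\infty$ and $\delta(n,k)\to0$, then \eqref{TW} holds.
\end{theorem}

\subsection{Sketch of the proof of Theorem~\ref{general}}\label{sketch}
In \cite{BS,BM} every row is coupled with a Brownian motion in the uniform norm, so the largest weight of every row enters the error. We compare expectations instead.
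\begin{enumerate}
\item We add a Brownian boundary and make the rows Brownian one at a time, from the bottom. By Burke's property, the profile entering the current row is exactly a Brownian motion with drift.
\item We split the law of $X$ into a bounded part and a remainder, both with mean zero and unit variance. Given the configuration, the bounded weights are exchanged for Brownian increments.
\item A descent over scales shows that the paths within $t$ of the optimum enter and leave the current row in $O(1)$ intervals of length $t^2$, on average. No logarithm is lost, so a crude bound suffices for the largest weights.
\item A smaller weight of size $t$ is spread over about $t^2$ neighbouring Brownian cells, and then its first two moments are matched. Derivatives are moved onto the Gaussian density, as in \cite{CCK}. The interpolation between two laws is of the kind used in \cite{KY}.
\item We remove the boundary by conditioning it to resemble a narrow wedge. Comparing models first for initial data with a density relative to equilibrium is an idea of Quastel and Sarkar \cite{QS}. Locating a path by varying the drift is familiar from \cite{BCS}.
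\end{enumerate}

\subsection{Applications of the main results}
\subsubsection{Three moments}
Since $\Lambda\le\E|X|^3$, Theorem~\ref{general} gives the following.

\begin{corollary}
Assume {\bf(C0)} and $\E|X|^3<\infty$. Then \eqref{TW} holds whenever $k\to\infty$ and $k=o(n^{3/7}\log^{-12/7}n)$.
\end{corollary}

\subsubsection{Directed polymers}
Fix $\beta>0$ and let $\mathcal Z:=\sum_\pi\exp(\beta\sum_{\pi}X_{ij})$. There are at most $(n+1)^k$ paths, so $0\le\beta^{-1}\log\mathcal Z-G(n,k)\le\beta^{-1}k\log(n+1)$. This is $o(\tau)$ for $a<3/7$. We obtain an extension of \cite{ABC}, where four moments and $a<3/14$ are assumed.

\begin{corollary}
Theorem~\ref{main} holds with $\beta^{-1}\log\mathcal Z$ in place of $G(n,k)$.
\end{corollary}

\subsubsection{Directed landscape}
For $s<t$ let $G(x,s;y,t)$ be the passage time from $(\lfloor sn+2x\tau^2\rfloor,\lfloor sk\rfloor+1)$ to $(\lfloor tn+2y\tau^2\rfloor,\lfloor tk\rfloor)$.

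\begin{corollary}\label{DL}
Under the assumptions of Theorem~\ref{general}, the finite-dimensional distributions of
\begin{equation}\label{field}
\tau^{-1}\big(G(x,s;y,t)-2(t-s)\sqrt{nk}-2(y-x)\tau^2/\sigma\big)
\end{equation}
converge to those of the directed landscape of \cite{DOV}.
\end{corollary}

\section{Proof of the main result}

It is convenient to make the horizontal coordinate continuous. We call $(i-1,i]$ the \emph{cell} $i$. A \emph{content} of this cell is a bounded function $\zeta[s,u]$ of closed intervals which vanishes when $[s,u]$ misses the cell, and equals a number $y(\zeta)$, its \emph{mass}, when $[s,u]$ covers the cell. We write $\|\cdot\|$ for the supremum norm of functions of intervals. Two kinds of content will occur. An \emph{atom} of mass $y$ equals $y$ on every interval which meets the cell. A \emph{Brownian} content is the increment of a standard Brownian motion over the intersection of $[s,u]$ with the cell.

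A \emph{row} is a sum $S=\sum_{i\in\Z}\zeta_i$ of contents of all cells. Given rows $S_1,\dots,S_k$, put
\[
\cG(s):=\sup\Big\{\sum_{j=1}^kS_j[s_{j-1},s_j]:\ s=s_0\le\dots\le s_k=0\Big\},\qquad s\le0.
\]
Let $\T$ be a set of at most $C_0n$ consecutive cells covering $(-2n,0]$. Constants may depend on $C_0$, and $C_0=2$ except in the proof of Corollary~\ref{DL}. We put an atom of mass $X_{ij}$ in cell $i$ of row $j$ if $i\in\T$, and independent Brownian contents elsewhere. For $s\in(-2n,0]$, $\cG(s)$ is then the lattice passage time from $(\lceil s\rceil,1)$ to $(0,k)$. In particular, $\cG(-n)$ has the law of $G(n,k)$. The superscript $\Br$ refers to the environment in which all cells are Brownian.

Let $W$ be an independent two-sided standard Brownian motion. For $\nu>0$ let
\[
H_\nu:=\sup_{s\le0}\{W(s)+\nu s+\cG(s)\}.
\]
This is finite, because $W(s)$ and $\cG(s)$ are $o(|s|)$ as $s\to-\infty$. The next theorem is the main estimate of the paper. It is proved in Section~\ref{replacement}.

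\begin{theorem}\label{comparison}
Assume {\bf(C0)} and let $1/2\le\nu\sigma\le2$. Let $F:C(\R)\times\R\to[-1,1]$ be measurable and $1$-Lipschitz in the second variable. Then
\[
\big|\E F(W,H_\nu/\tau)-\E F(W,H^\Br_\nu/\tau)\big|\le C\delta(n,k).
\]
\end{theorem}

We pass to the coordinate $x$ given by $s=-n+x\tau^2$, and define
\begin{gather*}
w(x):=\frac{W(s)-W(-n)}\tau,\qquad \cA(x):=\frac{\cG(s)+s/\sigma-\sqrt{nk}}\tau,\\
Z_\lambda:=\sup_x\{w(x)+\lambda x+\cA(x)\},
\end{gather*}
with $\cA(x):=-\infty$ if $s>0$. Then $\cA(0)$ has the law of the variable in \eqref{TW}, and $w$ is a standard Brownian motion independent of $\cA$. The variable $w^*:=\sup_x(|w(x)|-|x|)$ has an exponential tail. If $|x|<k^{1/3}$, the integer $m=-\lceil s\rceil$ satisfies, by \eqref{parabola},
\begin{equation}\label{round}
|m-n|\le|x|\tau^2+1,\qquad \cG(-m)\ge2\sqrt{mk}+\tau\cA(x).
\end{equation}

Let $k\ge64$, $|\lambda|\le2$ and $\nu=1/\sigma+\lambda/\tau$. Then $1/2\le\nu\sigma\le2$ and
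\[
\tau Z_\lambda=H_\nu-W(-n)+\lambda n/\tau-\sqrt{nk}.
\]
Lemma~\ref{known}(a) gives $\E H^\Br_\nu=k/\nu$, whence $\E Z^\Br_\lambda=\lambda^2/(1+\lambda k^{-1/3})\le8$. Since $Z_\lambda^\Br\ge\cA^\Br(0)$, Lemma~\ref{known}(b) yields $\E|Z^\Br_\lambda|\le C$. We apply Theorem~\ref{comparison} to $\min(1,(|Z_\lambda|-K+1)_+)$ and get
\begin{equation}\label{tight}
\Pb(|Z_\lambda|>K)\le C/K+C\delta(n,k),\qquad K\ge2.
\end{equation}

\begin{lemma}\label{step}
Let $k\ge64$ and $1\le K\le k^{1/3}$. With probability at least $1-C/K-C\delta(n,k)$ there is an integer $m$ such that $|m-n|\le K\tau^2$ and $\cG(-m)\ge2\sqrt{mk}-K\tau$.
\end{lemma}

\begin{proof}
We may assume $K\ge10$. By \eqref{tight}, with the stated probability $w^*$, $|Z_0|$ and $|Z_{\pm2}|$ are at most $K/5$. Take $x$ with $w(x)+\cA(x)\ge Z_0-1$. Then
\begin{gather*}
2|x|\le\max(Z_2,Z_{-2})-Z_0+1\le2K/5+1,\\
\cA(x)\ge Z_0-1-w^*-|x|\ge-K.
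\end{gather*}
Now use \eqref{round}.
\end{proof}

By iterating this lemma we can reach a prescribed starting point.

\begin{lemma}\label{lower}
For every $K\ge1$ there is $k^*(K)$ such that for $k\ge k^*(K)$,
\[
\Pb\big(G(n,k)<2\sqrt{nk}-CK^2\tau\big)\le C/K+C\delta(n,k).
\]
\end{lemma}

\begin{proof}
We may assume $\delta(n,k)\le1$, so that $\sigma\ge ck^{2/3}$ is large. Put
\[
k_l:=\lfloor2^{-l}k\rfloor,\qquad \tau_l:=\sigma k_l^{1/3},\qquad K_l:=2^{l/10}K,
\]
and let $l_*$ be the first index with $k_l\le k^{1/4}$. Since $3/40<1/12$, we have $\max_{l\le l_*}K_lk_l^{-1/3}\to0$ as $k\to\infty$.

We build a path backwards from $(n,k)$ through points $(n_l,k_l)$, where $n_0=n$, the column $n_l$ depends only on the rows above $k_l$, and
\begin{equation}\label{inv}
|n_l-\sigma^2k_l|\le5K_l\tau_l^2.
\end{equation}
Given $n_l$ with $l<l_*$, apply Lemma~\ref{step} with $K_l$ to the paths in rows $k_{l+1}+1,\dots,k_l$ which end in column $n_l$, using the dimensions
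\[
k':=k_l-k_{l+1},\qquad n':=n_l-\lfloor\sigma^2k_{l+1}\rfloor=(1+o(1))\sigma^2k'.
\]
The corresponding scale $\tau'$ is at most $2\tau_{l+1}$, and $\delta(n',k')\le C2^{-2l/3}\delta(n,k)$. If the lemma provides some $m$, take the smallest one and put $n_{l+1}:=n_l-m$. Then \eqref{inv} holds for $l+1$. By \eqref{parabola}, the new piece of the path has weight at least
\[
(n_l-n_{l+1})/\sigma+\sigma(k_l-k_{l+1})-CK_l^2\tau_l .
\]
The probabilities of failure sum to at most $C/K+C\delta(n,k)$, and $\sum_lK_l^2\tau_l\le CK^2\tau$. The linear terms sum to $2\sqrt{nk}-n_{l_*}/\sigma-\sigma k_{l_*}\ge2\sqrt{nk}-3\tau$.

Finally, join $(0,1)$ to $(n_{l_*},k_{l_*})$ by a fixed path. Given the upper rows, its weight has mean zero and variance at most $3\tau^2$. It is thus below $-K\tau$ with probability at most $3/K^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Put $M_\rho:=\sup_{|x|\le\rho}\cA(x)$ and $M_*:=\sup_x(\cA(x)+|x|)$. Since $M_*\le\max(Z_2,Z_{-2})+w^*$, the bound \eqref{tight} gives $\limsup_n\Pb(M_*>K)\le C/K$. The same holds for $M_*^\Br$.

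Fix $\ve,\rho,K>0$. Let $\cW$ be the event that $w(x)\le\ve$ for $|x|\le\rho$ and $w(x)\le|x|-K$ for $|x|>\rho$. Its probability is positive and does not depend on $n$. On $\cW$, in both environments,
\[
\cA(0)\le Z_0\le\max(M_\rho+\ve,\,M_*-K).
\]
Theorem~\ref{comparison}, applied to $\one[\cW]$ times a Lipschitz function of $Z_0$, shows that
\[
\Pb(Z_0^\Br>y+\ve\mid\cW)-o(1)\le\Pb(Z_0>y\mid\cW)\le\Pb(Z_0^\Br>y-\ve\mid\cW)+o(1).
\]
As $\cW$ is independent of the environment, we deduce
\begin{equation}\label{upper}
\begin{split}
\Pb(\cA(0)>y)&\le\Pb(Z_0>y\mid\cW)\\
&\le\Pb(M_\rho^\Br>y-2\ve)+\Pb(M_*^\Br>K+y-\ve)+o(1).
\end{split}
\end{equation}
Let $n\to\infty$, $K\to\infty$, $\rho\to0$ and $\ve\to0$, in this order. By Lemma~\ref{known}(b,c) the right-hand side tends to $1-F_2(y)$. This proves one half of \eqref{TW}.

In the opposite direction we obtain
\[
\Pb(\cA^\Br(0)>y+2\ve)\le\Pb(M_\rho>y)+\Pb(M_*>K+y)+o(1).
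\]
Hence, for every $\rho>0$,
\begin{equation}\label{window}
\liminf_n\Pb(M_\rho>y)\ge1-F_2(y).
\end{equation}
Fix $\rho<1/2$. Split the rectangle into the lower $k_1:=\lfloor\rho k\rfloor$ rows and the upper $k_2:=k-k_1$ rows. Apply \eqref{window} and \eqref{round} to the upper part, with dimensions $(\lfloor\sigma^2k_2\rfloor,k_2)$. With probability at least $1-F_2(y)-o(1)$ there is an $m$ with $|m-\sigma^2k_2|\le2\rho\tau^2$ such that the passage time from $(n-m,k_1+1)$ to $(n,k)$ is at least
\[
2\sqrt{mk_2}+\big((1-\rho)^{1/3}y-o(1)\big)\tau .
\]
Condition on the upper rows, take the smallest such $m$, and use Lemma~\ref{lower} with $K=\rho^{-1/12}$. Outside an event of probability $C\rho^{1/12}+o(1)$,
\[
G(n-m,k_1)\ge2\sqrt{(n-m)k_1}-C\rho^{1/6}\tau .
\]
By \eqref{parabola}, $2\sqrt{mk_2}+2\sqrt{(n-m)k_1}\ge2\sqrt{nk}-C\rho\tau$. Concatenating the two paths, we find
\[
\liminf_n\Pb\big(\cA(0)\ge(1-\rho)^{1/3}y-C\rho^{1/6}\big)\ge1-F_2(y)-C\rho^{1/12}.
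\]
Let $\rho\to0$ and use the continuity of $F_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $2<p<3$. If $\Pb(|X|>t)=o(t^{-p})$, then
\[
\Lambda(t)=3\int_0^tu^2\,\Pb(|X|>u)\,du+2t\int_t^\infty u\,\Pb(|X|>u)\,du=o(t^{3-p}).
\]
Since $k\asymp\tau^{p-2}$, we get $\delta(n,k)=o(\ell^2k^{-(3-p)/12}+1)=o(1)$. Theorem~\ref{general} gives the first statement.

Suppose now that \eqref{TW} holds for all $k\asymp n^a$. Arguing by subsequences, we see that it holds uniformly when $k/n^a$ stays in a compact subset of $(0,\infty)$. Suppose also that $\Pb(X>t)\ge ct^{-p}$ along some sequence $t\to\infty$. Fix a large $y$ and choose $n$ and $k=\lfloor n^a\rfloor$ so that $t/\tau\to y$. Let
\[
\mathcal D:=\{(i,j):\ k/3\le j\le2k/3,\ |i-\sigma^2j|\le\tau^2\}.
\]
By \eqref{p}, $\gamma:=|\mathcal D|\,\Pb(X>t)\ge cy^{-p}$.

For $(i,j)\in\mathcal D$, consider the passage times from $(0,1)$ to $(i,j-1)$ and from $(i,j+1)$ to $(n,k)$. They are independent of $X_{ij}$. By the uniform form of \eqref{TW} and by \eqref{parabola}, their sum exceeds $2\sqrt{nk}-C\tau$ with probability at least $1/2$, where $C$ does not depend on $y$. Let $N$ count the sites of $\mathcal D$ for which this happens and $X_{ij}>t$. Then $\E N\ge\gamma/2$ and $\E N^2\le\gamma+\gamma^2$. Therefore
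\[
\Pb\big(G(n,k)>2\sqrt{nk}+t-C\tau\big)\ge\Pb(N\ge1)\ge\frac{\gamma}{4(1+\gamma)}\ge cy^{-p}.
\]
Thus $1-F_2(y-C)\ge cy^{-p}$ for all large $y$. This is impossible, since the upper tail of $F_2$ decays faster than exponentially.
\end{proof}

\section{Bounds for nearly optimal paths}\label{nearly}

From now on $n$ is large. By Lemma~\ref{split}, the law of $X$ equals $(P_0+P_1)/2$, where $P_0$ and $P_1$ have mean zero and unit variance, and $P_1$ has bounded support.

Let $\theta\in[1/2,1]$. A \emph{configuration} $\mathbf L=(L_i)$ consists of independent Bernoulli($\theta$) variables $L_i$, $i\in\T$, together with $L_i=1$ for $i\notin\T$. Given $\mathbf L$, a \emph{$\theta$-row} has independent contents. Cell $i$ is Brownian if $L_i=1$, and holds an atom whose mass has law $P_0$ otherwise. We denote by $V$ a Brownian motion which drives the Brownian cells.

An \emph{$r$-block} is an interval $(mr,(m+1)r]$ with $m\in\Z$ and $r$ dyadic. Let $r_0$ and $R$ be the dyadic numbers with
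\[
\ell^2\le r_0<2\ell^2,\qquad \sigma\sqrt n\le R<2\sigma\sqrt n .
\]
Then $r_0<R$ and $\sqrt R\asymp\tau k^{-1/12}$.

\begin{definition}
A configuration is \emph{admissible} if every $r_0$-block contains at least $r_0/3$ Brownian cells.
\end{definition}

By Hoeffding's inequality this fails with probability at most $n^{-10}$, even when one prescribed cell is not counted.

Let $A$, $S$, $B$ be independent. Here $A-A(0)$ is a two-sided Brownian motion with drift $\nu$, where $1/2\le\nu\sigma\le2$, $S$ is a $\theta$-row, and $B:\R\to[-\infty,\infty)$ is any random function for which
\begin{equation}\label{H}
H:=\sup_{s\le u}\{A(s)+S[s,u]+B(u)\}
\end{equation}
is almost surely finite. We call $[s,u]$ \emph{$t$-optimal} if the expression in braces is at least $H-t$. For $r<R$, we say that an interval \emph{touches} an $r$-block if one of its endpoints lies in the block. For $r\ge R$, it touches the block if it meets it.

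\begin{lemma}\label{mainlemma}
For every dyadic $r\ge r_0$, the expected number of $r$-blocks which contain a cell of $\T$ and are touched by a $2\sqrt r$-optimal interval is at most $C$. The constant does not depend on $\theta$ or $B$.
\end{lemma}

We first prove the corresponding fact for Brownian motion. The bound at tolerance $t$ is derived from the bounds at multiples of $t$.

\begin{lemma}\label{descent}
Let $Y$ be a two-sided standard Brownian motion. Let $f:\R\to[-\infty,\infty)$ be deterministic, and assume that $Z:=Y+f$ has a finite supremum almost surely. Let $N(t)$ be the number of intervals $[mt^2,(m+1)t^2]$, $m\in\Z$, on which the supremum of $Z$ is at least $\sup_\R Z-t$. Then $\E N(t)\le C$ for all $t>0$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Setting $f=-\infty$ outside a large bounded interval can only lower $\sup Z$. By monotone convergence we may thus assume that $f=-\infty$ outside a bounded set. Fix $t_0>0$. Then $N_*:=\sup_{t\ge t_0}\E N(t)$ is finite, and it suffices to show that $\E N(t)\le C+N_*/2$ for all $t\ge t_0$. By Brownian scaling we may take $t=1\ge t_0$.

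Let $I_m:=[m,m+1]$ and $J_m:=(m-1,m+2)$. We consider only those $m$ for which $f\not\equiv-\infty$ on $I_m$. Let $g_m$ equal $1$ on $I_m$, vanish outside $J_m$, and be linear in between. The variable $\xi_m:=\frac12\int g_m'\,dY$ is $N(0,1/2)$ and is independent of the increments of $Y-\xi_mg_m$. Hence it is independent of
\[
d_m:=\xi_m+\sup_{\R\setminus J_m}Z-\sup_{I_m}Z .
\]
Put $Q(y):=\Pb(\xi_m\ge y)$ and $e(y):=\sum_m\Pb(d_m\le y)$. If $I_m$ is counted in $N(1)$, then $\xi_m\ge d_m-1$. For every integer $K\ge1$ it follows that
\begin{equation}\label{N1}
\E N(1)\le e(K)+\sum_{y=K+1}^\infty Q(y-2)\,e(y).
\end{equation}

If $d_m\le K<\xi_m$, then $\sup_{I_m}Z>\sup_{\R\setminus J_m}Z$. This happens for at most two values of $m$, so $e(K)\le2/Q(K)$.

If $d_m\le y$ and $\xi_m\ge0$, then $\sup_{I_m}Z\ge\sup_{\R\setminus J_m}Z-y$. For all but at most three values of $m$ we have $\sup_{\R\setminus J_m}Z=\sup_\R Z$, and then $I_m$ lies in an interval counted in $N(y)$. Thus $e(y)\le2(3+y^2N_*)$.

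It remains to choose $K$ in \eqref{N1} so that $2\sum_{y>K}y^2Q(y-2)\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
Put $t:=2\sqrt r$ and write $A(s)=A(0)+Y(s)+\nu s$. The value $A(0)$ has no influence on which intervals are $t$-optimal.

\emph{Left endpoints.} Condition on $S$ and $B$, and apply Lemma~\ref{descent} with $f(s)=\nu s+\sup_{u\ge s}(S[s,u]+B(u))$. The expected number of $r$-blocks containing the left endpoint of a $t$-optimal interval is at most $C$.

\emph{Right endpoints.} Inadmissible configurations contribute at most $Cn^{-9}$. Fix an admissible one, let $\chi$ be the indicator of its Brownian cells, and put
\[
U^\pm(u):=\frac12\int_0^u\chi\,d(Y\pm V),\qquad Y^\perp(u):=\int_0^u(1-\chi)\,dY .
\]
These three Gaussian processes are independent, and
\[
Y(s)+\int_s^u\chi\,dV=U^+(u)+2U^-(s)-U^-(u)+Y^\perp(s).
\]
Moreover, $U^+(u)=\widetilde Y(\kappa(u))$, where $\widetilde Y$ is a standard Brownian motion and $\kappa(u):=\frac12\int_0^u\chi$.

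Condition on $U^-$, $Y^\perp$, the atoms and $B$. Up to $A(0)$, the expression in \eqref{H} is then $\widetilde Y(\kappa(u))$ plus a deterministic function of $(s,u)$. Let $f(z)$ be the supremum of that function over the pairs with $\kappa(u)=z$, and apply Lemma~\ref{descent} to $\widetilde Y+f$. By admissibility, $\kappa$ maps the $r$-blocks onto intervals of length at least $r/6$ with disjoint interiors. An interval of length $t^2=4r$ meets a bounded number of them. This bounds the expected number of blocks containing a right endpoint, and proves the lemma for $r<R$.

\emph{Large blocks.} Let $r\ge R$, and suppose that a $t$-optimal interval $[s,u]$ meets the block $(b,b+r]$. If $s>b-r$, then $s$ lies in this block or in its left neighbour, and such blocks have been counted. Otherwise compare $[s,u]$ with $[s',u]$ and let $s'\downarrow b$. This gives
\[
Y(s)-Y(b)+S[s,b]\ge\nu(b-s)-t\quad\text{for some }s\le b-r .
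\]
Given the configuration, the left-hand side is a centred martingale in the parameter $b-s$, with variance at most $2(b-s)+1$. If $\nu^2r\ge16$, the right-hand side is at least $\nu(b-s)/2$. Kolmogorov's inequality on the ranges $2^lr\le b-s\le2^{l+1}r$, $l\ge0$, then bounds the probability by $C/(\nu^2r)$. If $\nu^2r<16$, this bound is trivial. Summing over the blocks which contain a cell of $\T$, we get at most
\[
C(n/r+1)\min(1,\sigma^2/r)\le C(n\sigma^2/R^2+1)\le C.\qedhere
\]
\end{proof}

\section{Estimate of the replacement error}\label{replacement}

In this section we prove Theorem~\ref{comparison}. For bounded $n$ the claim is trivial. We replace $F$ by $\tau F(\cdot,\cdot/\tau)$, so that $F$ is $1$-Lipschitz in $H$ and $|F|\le\tau$. Put
\[
T:=\sqrt R/4,\qquad \Delta:=\ell^2\Lambda(T)+\Lambda(\tau).
\]
Then $\Delta\ge c\ell^2$, and we have to show that $|\E F(W,H_\nu)-\E F(W,H_\nu^\Br)|\le Ck\Delta$.

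\subsection{Replacement of the bounded weights}
In each row, sample the weights in $\T$ by first drawing fair labels $L_i$, and then drawing the $i$-th weight from $P_{L_i}$. Fix the labels. The weights with label $1$ are i.i.d.\ and bounded, with mean zero and unit variance. Couple their partial sums with a Brownian motion as in Lemma~\ref{known}(d), and put its $m$-th unit piece in the $m$-th cell with label $1$.

In the norm $\|\cdot\|$, the row changes by at most twice the coupling error plus twice the largest oscillation of a unit piece. This has expectation at most $C\ell$. At a total cost of $Ck\ell$, we may therefore assume that all rows are $1/2$-rows.

\subsection{Interpolation in one row}
Fix $j$. Let $f(\theta)$ be the value of $\E F(W,H_\nu)$ when the rows below $j$ are Brownian, row $j$ is a $\theta$-row $S$, and the rows above $j$ are $1/2$-rows. It suffices to show that
\begin{equation}\label{goal}
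|f'(\theta)|\le C\Delta,\qquad 1/2\le\theta\le1 .
\end{equation}

The variable $H_\nu$ has the form \eqref{H}. Here $A(s)$ is the best value collected from the boundary and the lower rows up to position $s$, and $B(u)$ is the passage time from $u$ to $0$ through the upper rows. We put $B(u)=-\infty$ for $u>0$; if $j=k$, then $B(0)=0$ and $B=-\infty$ elsewhere. The pair $(W,A)$, the row $S$ and the function $B$ are independent. By Lemma~\ref{known}(a), $A-A(0)$ is a Brownian motion with drift $\nu$. So Lemma~\ref{mainlemma} applies.

For $i\in\T$, let $S^{(i)}$ be the row $S$ with the content of cell $i$ removed. For a function $D$ of intervals, let $H_i(D)$ be \eqref{H} with $S^{(i)}+D$ in place of $S$. Let $\Gamma_i$ be the event that the configuration is admissible when cell $i$ is not counted. For a deterministic content $\zeta$, always understood to be translated to cell $i$, put
\[
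\phi_i(\zeta):=\E\big[\one[\Gamma_i]\,F(W,H_i(\zeta))\big].
\]
Let $\zeta^1$ be a Brownian content, and let $\zeta^0$ be an atom whose mass has law $P_0$. Differentiating the product measure of the labels, we get
\begin{equation}\label{russo}
f'(\theta)=\sum_{i\in\T}\big(\E\phi_i(\zeta^1)-\E\phi_i(\zeta^0)\big)+O(\tau n^{-9}).
\end{equation}

\begin{lemma}\label{poly}
There are polynomials $Q_i$, $i\in\T$, of degree at most two such that every content $\zeta$ with $\|\zeta\|=t$ satisfies
\[
\sum_{i\in\T}|\phi_i(\zeta)-Q_i(y(\zeta))|\le C\ell^2\big(1+t^2\min(t,T)\big)+Ct^2\min(t,\tau).
\]
\end{lemma}

This lemma implies \eqref{goal}. Indeed, the masses of $\zeta^0$ and $\zeta^1$ have the same first two moments, so the polynomials cancel in \eqref{russo}. The errors have expectation at most $C\Delta$, because $\E\|\zeta^1\|^3\le C$ and $P_0$ is at most twice the law of $X$. We prove the lemma in the next four subsections.

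\subsection{Bound for local perturbations}
Let $I_r(i)$ be the $r$-block containing cell $i$. Let $\cE_i(r)$ be the event that, for the row $S^{(i)}$, some $\sqrt r$-optimal interval touches $I_r(i)$. Put $q_i(r):=\Pb(\cE_i(r))+n^{-5}$.

The content of cell $i$ is independent of $\cE_i(r)$, and with probability at least $1/2$ its norm is at most $\sqrt{r_0}/2$. In that case an interval which is $\sqrt r$-optimal for $S^{(i)}$ is $2\sqrt r$-optimal for $S$. Lemma~\ref{mainlemma} therefore gives
\begin{equation}\label{qsum}
\sum_{i\in\T}q_i(r)\le Cr\qquad\text{for all dyadic }r\ge r_0 .
\end{equation}

Suppose that $\|D\|,\|D'\|\le\sqrt r/2$, and that $D=D'$ on all intervals which do not touch $I_r(i)$. The suprema defining $H_i(D)$ and $H_i(D')$ may be restricted to the intervals which are $\sqrt r$-optimal for $S^{(i)}$. Consequently
\begin{equation}\label{local}
|H_i(D)-H_i(D')|\le\|D-D'\|\,\one[\cE_i(r)].
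\end{equation}

\subsection{Bound for derivatives}
Fix $i$ and a configuration in $\Gamma_i$. For dyadic $r\in[r_0,R]$, let $\pi_r$ be the uniform probability density on the Brownian cells of $I_r(i)$ other than cell $i$. Then $\|\pi_r\|_{L^2}^2\le3/r$. We identify a density $v$ with the function $[s,u]\mapsto\int_s^uv$, so that $\|\pi_r\|\le1$. For $r>r_0$, the difference $h_r:=\pi_{r/2}-\pi_r$ satisfies $\|h_r\|\le1$. It is supported in $I_r(i)$ and has integral zero, so it vanishes on every interval which does not touch $I_r(i)$. Likewise, $\pi_R$ vanishes on every interval which does not touch $I_R(i)$.

For $v$ in the span of the $\pi_r$, let $\Phi(v):=\E[F(W,H_i(v))\mid\mathbf L]$. Adding $v$ to the row amounts to shifting $V$. By the Cameron--Martin formula $\Phi$ is smooth, and with $V(b):=\int b\,dV$ we have
\begin{align*}
\partial_b\Phi(v)&=\E\big[F(W,H_i(v))\,V(b)\mid\mathbf L\big],\\
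\partial_b\partial_{b'}\Phi(v)&=\E\big[F(W,H_i(v))\,\big(V(b)V(b')-\langle b,b'\rangle\big)\mid\mathbf L\big].
\end{align*}
For $m=1,2,3$ we use the identity
\[
\partial^m_{\pi_{r/2}}-\partial^m_{\pi_r}=\partial_{h_r}\sum_{l=0}^{m-1}\partial_{\pi_{r/2}}^l\partial_{\pi_r}^{m-1-l}.
\]
Let $\|v\|\le\sqrt r/4$. Express the derivatives in the sum by the two formulas above, and bound the difference quotient in the direction $h_r$ by \eqref{local}. The Gaussian variables $V(\pi_{r/2})$ and $V(\pi_r)$ have variance at most $6/r$. Their absolute values are at most $C\sqrt{\ell/r}$ outside an event of probability $n^{-10}$, on which we use the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{der}
\big|(\partial^m_{\pi_{r/2}}-\partial^m_{\pi_r})\Phi(v)\big|\le C(\ell/r)^{(m-1)/2}\big(\Pb(\cE_i(r)\mid\mathbf L)+n^{-5}\big).
\end{equation}
The same argument, with $\pi_R$ in place of $h_r$, bounds $|\partial^m_{\pi_R}\Phi(v)|$ by the right-hand side of \eqref{der} with $r=R$.

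For dyadic $\rho\in[r_0,R]$ put $\phi_{i,\rho}(y):=\E[\one[\Gamma_i]\Phi(y\pi_\rho)]$. Average \eqref{der} over the configuration and sum over $i$. By \eqref{qsum}, the scale $r$ contributes at most $C\ell^{(m-1)/2}r^{(3-m)/2}$. There are at most $C\ell$ scales. Telescoping over them gives, for $|y|\le\sqrt\rho/4$ and $m=1,2$,
\begin{align}
\sum_i|\phi'''_{i,\rho}(y)|&\le C\ell^2,\label{d3}\\
\sum_i|\phi^{(m)}_{i,\rho}(0)-\phi^{(m)}_{i,r_0}(0)|&\le C\ell^{(m-1)/2}\rho^{(3-m)/2},\label{d12}\\
\sum_i|\phi^{(m)}_{i,r_0}(0)|&\le C\ell^{(m-1)/2}R^{(3-m)/2}.\label{dall}
\end{align}
We take for $Q_i$ the Taylor polynomial of order two of $\phi_{i,r_0}$ at zero.

\subsection{Bound for moderate weights}
Let $t\le T$ and $y:=y(\zeta)$, so that $|y|\le t$. Let $\rho$ be the least dyadic number which is at least $\max(r_0,16t^2)$. Then $\rho\le R$ and $\rho\le C(\ell^2+t^2)$. The functions $\zeta$ and $y\pi_\rho$ agree on the intervals which do not touch $I_\rho(i)$. By \eqref{local} and \eqref{qsum},
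\[
\sum_i|\phi_i(\zeta)-\phi_{i,\rho}(y)|\le Ct\rho .
\]
Taylor's formula, together with \eqref{d3} and \eqref{d12}, gives
\[
\sum_i|\phi_{i,\rho}(y)-Q_i(y)|\le C\big(\ell^2t^3+t\rho+t^2\sqrt{\ell\rho}\big).
\]
Both bounds are at most $C\ell^2(1+t^3)$, as required in Lemma~\ref{poly}.

\subsection{Bound for large weights}
Let $t>T$, and let $\rho$ be the least dyadic number which is at least $16t^2$. Then $\rho>R$, so $\zeta$ vanishes on the intervals which do not touch $I_\rho(i)$. By \eqref{local}, \eqref{qsum} and $|F|\le\tau$,
\[
\sum_i|\phi_i(\zeta)-\phi_i(0)|\le\min(t,2\tau)\sum_iq_i(\rho)\le Ct^2\min(t,\tau).
\]
Furthermore $\phi_i(0)=Q_i(0)$, and \eqref{dall} yields
\[
\sum_i|Q_i(y(\zeta))-Q_i(0)|\le C\big(tR+t^2\sqrt{\ell R}\big)\le C\sqrt\ell\,t^2T .
\]
This completes the proofs of Lemma~\ref{poly} and Theorem~\ref{comparison}.\qed

\subsection{Several passage times}
\begin{proof}[Proof of Corollary~\ref{DL}]
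Fix $d$ pairs of endpoints. Each pair defines a rectangle with sides comparable to $n$ and $k$, to which Theorem~\ref{general} applies. Give these rectangles independent boundaries $W^l$, and define $H^l$, $\cA^l$, $Z_0^l$ and $\cW^l$, $l\le d$, as before. We use a single environment, with $\T$ large enough for all $d$ rectangles.

Theorem~\ref{comparison} remains true for bounded functions of $(W^l,H^l/\tau)_{l\le d}$ which are Lipschitz in the variables $H^l/\tau$. Indeed, each $H^l$ either does not depend on the row being replaced or has the form \eqref{H}, and in the latter case Lemma~\ref{mainlemma} applies to it. Let $\cE_i(r)$ be the union of the corresponding events. Then \eqref{qsum} holds, and \eqref{local} holds for every $H^l$. The rest of this section is unchanged.

We have $Z_0^l\ge\cA^l(0)$. By \eqref{upper} and Theorem~\ref{general}, for each $y$ the probability $\Pb(Z_0^l>y\ge\cA^l(0)\mid\cW^l)$ tends to zero in the iterated limit taken after \eqref{upper}. Since $\cA^l(0)$ is tight, $Z_0^l-\cA^l(0)$ tends to zero in conditional probability. The same is true in the Brownian environment.

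Given $\bigcap_l\cW^l$, the bounded Lipschitz distance between the laws of $(Z_0^l)_{l\le d}$ in the two environments tends to zero. This event is independent of the environment, so the same follows for the unconditional laws of $(\cA^l(0))_{l\le d}$. The variables \eqref{field} are affine functions of the $\cA^l(0)$ with bounded slopes, and these functions are the same in both environments. Lemma~\ref{known}(c) concludes the proof.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Splitting with matching moments}
\begin{lemma}\label{split}
Let $P$ be a law with mean zero and unit variance. Then $P=(P_0+P_1)/2$, where $P_0$ and $P_1$ are laws with mean zero and unit variance, and $P_1$ has bounded support.
\end{lemma}

\begin{proof}
If $P$ has bounded support, take $P_0=P_1=P$. Otherwise fix $M_0$ such that $1,y,y^2$ are linearly independent in $L^2([-M_0,M_0],P)$. For $M>M_0$ there is a polynomial $g_M$ of degree at most two with
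\[
\int_{|y|\le M_0}y^mg_M\,dP=\int_{|y|>M}y^m\,dP,\qquad m=0,1,2 .
\]
Its coefficients tend to zero as $M\to\infty$. Choose $M$ so that $|g_M|\le1$ on $[-M_0,M_0]$. Then $g:=\one[|y|\le M]+g_M\one[|y|\le M_0]$ takes values in $[0,2]$, and we put $P_1:=gP$ and $P_0:=(2-g)P$.
\end{proof}

\subsection{Brownian percolation and strong approximation}
The following results are known.

\begin{lemma}\label{known}\
\begin{enumerate}
\item[(a)] {\rm(Burke's property; see \cite{OY}.)} Let $A-A(0)$ be a two-sided Brownian motion with drift $\nu>0$, and let $V$ be an independent standard one. Put $A'(u):=\sup_{s\le u}\{A(s)+V(u)-V(s)\}$. Then $A'-A'(0)$ is a two-sided Brownian motion with drift $\nu$, and $A'(0)-A(0)$ is exponential with mean $1/\nu$.
\item[(b)] {\rm(\cite{Bar,GTW,LR}.)} The variable $n^{-1/2}\cG^\Br(-n)$ has the law of the largest eigenvalue of a $k\times k$ GUE matrix with entries of unit variance. Hence $\cA^\Br(0)$ converges in law to $F_2$ as $k\to\infty$, and the expectation of its negative part is bounded.
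\item[(c)] {\rm(\cite{DOV}, with Brownian scaling.)} As $k\to\infty$, the Brownian version of the field \eqref{field}, with real horizontal coordinates, converges in law, uniformly on compact sets, to the directed landscape, which is continuous. In particular, $\cA^\Br$ converges in this sense to a continuous process.
\item[(d)] {\rm(\cite{KMT}.)} Let $\Sigma_m$ be the partial sums of bounded i.i.d.\ variables with mean zero and unit variance. They can be coupled with a standard Brownian motion $V$ so that $\E\max_{m\le N}|\Sigma_m-V(m)|\le C\log(N+1)$ for all $N$.
\end{enumerate}
\end{lemma}

\end{document}
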